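\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\RE}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\av}{av}

\title{Soliton Resolution for the Critical NLS on Star Graphs with Many Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the focusing quintic nonlinear Schr\"odinger equation (NLS) on a star graph with $N$ edges and an attractive $\delta$ vertex. Finite energy solutions are global when their mass is below the mass $M_*$ of the soliton on the line. We prove that, if $N$ exceeds an absolute constant, every such solution converges in the energy space to the sum of a ground state sitting at the vertex and a solution of the linear equation. No symmetry, spatial decay, bound on the energy or closeness to a stationary state is assumed. The threshold $M_*$ is sharp, since there are excited states with mass arbitrarily close to it. For arbitrary $N$ the conclusion holds below the mass $\min\{M_*,c_0N\}$. As a step of the proof, we show that odd solutions on the line scatter below the mass $2M_*$.
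\end{abstract}

\maketitle

\section{Introduction}

The NLS on a metric graph models light pulses in branched waveguides and condensates in ramified traps. An attractive junction can bind a part of the field while the rest escapes along the edges. The basic dynamical question is what remains at the junction after a long time.

Adami, Cacciapuoti, Finco and Noja \cite{ACFN} determined the standing waves on a star graph with a $\delta$ vertex, and established orbital stability of the symmetric one; see also \cite{ACFN2,ACFN3}. They raised two questions. The first was the stability of the excited states, which were shown to be unstable in \cite{K}. The second was whether a solution asymptotically splits into solitary waves, linear radiation and a vanishing remainder.

Most results on the second question are local, in the tradition of \cite{SW,GNT}. On the line with an attractive $\delta$ potential, small data are treated in \cite{MMS,CM}. Data close to a larger soliton are treated in \cite{MMS2} under a spectral hypothesis, and in \cite{DP} for the integrable problem of even solutions of the cubic equation. For large solutions, the closest results known to us are those of Nakanishi \cite{N} and of Masaki, Murphy and Segata \cite{MMS3}. They concern the three dimensional cubic equation with a potential, with small mass and energy below the excited states. On star graphs, large data scattering was proved in \cite{HIIS} for supercritical powers and a Kirchhoff or repulsive vertex, in a regime where no soliton is left behind. For the critical power on the line, Dodson \cite{D1} proved scattering below the soliton mass. Minimal mass blow-up on star graphs is studied in \cite{GLR,BGG}.

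Here we answer the second question for the critical power, for all data below the sharp mass threshold, when the number of edges is large. To our knowledge this is the first resolution into a soliton and radiation on a graph which covers the whole range of masses below the blow-up threshold.

Let $\GG$ consist of $N\ge2$ half lines with a common origin, and write $\Psi=(\psi_1,\dots,\psi_N)$ for a function on $\GG$. The Hamiltonian $H_\al$ acts as $-d^2/dx^2$ on each edge, with the vertex conditions
\begin{equation}\label{vertex}
\psi_1(0)=\dots=\psi_N(0)=:g,\qquad \sum_{j=1}^N\psi_j'(0)=\al g,\qquad \al<0 .
\end{equation}
Its only eigenvalue is $-\al^2/N^2$, and $P_c$ denotes the projection onto its continuous subspace. We consider
\begin{equation}\label{nls}
i\partial_t\Psi=H_\al\Psi-F(\Psi),\qquad F(\psi)=|\psi|^4\psi ,
\end{equation}
in the space $\EE$ of functions which are $H^1$ on each edge and continuous at the vertex. The problem is locally well posed in $\EE$ \cite{ACFN2}. It conserves the mass and the energy (normalized here as twice that of \cite{ACFN}),
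\[
M=\sum_j\|\psi_j\|_2^2,\qquad E=\sum_j e(\psi_j)+\al|g|^2,\qquad e(f)=\int_0^\infty\Big(|f'|^2-\frac13|f|^6\Big)dx .
\]
On the line one has the sharp inequality \cite{W}
\begin{equation}\label{GN}
\|f\|_6^6\le 3M_*^{-2}\|f\|_2^4\|f'\|_2^2,\qquad M_*=\sqrt3\,\pi/2 .
\end{equation}
Applying it to each pair of edges and summing gives $\|\Psi\|_6^6\le3(M/M_*)^2\|\Psi'\|_2^2$. Hence solutions with $M<M_*$ are global and bounded in $\EE$.

\section{Stationary states and soliton resolution}

The standing waves $e^{i\omega t}\Psi^j_\omega$ of \cite{ACFN} are labelled by their number $j$ of bumps. The ground state $\Psi^0_\omega$, $\omega>\al^2/N^2$, consists of $N$ equal soliton tails. We set $\Psi^0_\omega=0$ for $\omega=\al^2/N^2$. The first excited state exists for $N\ge3$ and $\omega>\al^2/(N-2)^2$. Integration gives
\begin{equation}\label{masses}
M(\Psi^0_\omega)=\frac{NM_*}{\pi}\arccos\frac{|\al|}{N\sqrt\omega},\qquad
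M(\Psi^1_\omega)=M_*+\frac{(N-2)M_*}{\pi}\arccos\frac{|\al|}{(N-2)\sqrt\omega}.
\end{equation}

\begin{theorem}\label{main}
There is an absolute constant $c_0>0$ with the following property. Let $N\ge2$, $\al<0$, and let $\Psi$ solve \eqref{nls} with data in $\EE$ and mass $M<\min\{M_*,c_0N\}$. Then there are $\omega\ge\al^2/N^2$, a real function $\gamma$ and $\Psi_+=P_c\Psi_+\in\EE$ such that
\begin{equation}\label{res}
\lim_{t\to+\infty}\big\|\Psi(t)-e^{i\gamma(t)}\Psi^0_\omega-e^{-itH_\al}\Psi_+\big\|_{H^1}=0 .
\end{equation}
In particular, if $N\ge N_0:=M_*/c_0$, then \eqref{res} holds for every solution with $M<M_*$.
\end{theorem}

We add some comments. By \eqref{masses} there are excited states of every mass slightly above $M_*$. They violate \eqref{res}, so the threshold cannot be raised. From \eqref{res} and linear dispersion one gets
\[
M=M(\Psi^0_\omega)+M(\Psi_+),\qquad E=E(\Psi^0_\omega)+\langle\Psi_+,H_\al\Psi_+\rangle ,
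\]
so a nonzero soliton is left whenever $E<0$. For $N\ge N_0$ its mass can be any number below $M_*$, although its share on each edge is small. The solution itself need not be small in any sense: it may place almost the mass $M_*$ in a bubble of any width, position and speed.

By scaling we take $\al=-N$ from now on, and we put $\nu=(M/N)^{1/2}\le c_0^{1/2}$. The ground states, with their phases, are $\Phi_z=(\phi_z,\dots,\phi_z)$, where $z\in\mathbb C$ and
\[
\phi_z(x)=z\big(\cosh2\kappa x+\kappa^{-1}\sinh2\kappa x\big)^{-1/2},\qquad \kappa^2=\omega(z)=1+|z|^4/3 .
\]
They satisfy $\phi_z''+F(\phi_z)=\omega\phi_z$, $\phi_z'(0)=-\phi_z(0)$ and $\|\phi_z\|_\infty=|z|$. Let $d\phi_z$ be the real differential in $z$. For small $z$ and $k=0,1$,
\begin{equation}\label{phi}
|\partial_x^k\phi_z|\lesssim|z|e^{-x},\qquad |\partial_x^k(d\phi_z[b]-be^{-x})|\lesssim|z|^4|b|e^{-3x/4}.
\end{equation}

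The symbol $\av$ denotes the mean over the edges $1,\dots,N$ in Section \ref{s:local}, and over the edges $2,\dots,N$ in Section \ref{s:rigid}. In both cases $s=\av\psi_j$ satisfies $\|s\|_2\lesssim\nu$. By the inverse function theorem there is a unique small $z(t)$ such that
\[
r=s-\phi_z,\qquad \langle e^{-x},r\rangle=0,\qquad |z|\lesssim\|s\|_2 .
\]
Put $\eta_j=\psi_j-\phi_z$ and $b=\dot z-i\omega(z)z$. Then $r=\av\eta_j$, $\eta_j(0)=r(0)$, and
\begin{equation}\label{eta}
\begin{gathered}
i\partial_t\eta_j+\eta_j''+F(\eta_j)+\mathcal R_j=0,\\
\mathcal R_j=F(\phi_z+\eta_j)-F(\phi_z)-F(\eta_j)+i\,d\phi_z[b].
\end{gathered}
\end{equation}
Averaging and pairing with $e^{-x}$, we obtain
\begin{equation}\label{mod}
|b|\lesssim|r'(0)+r(0)|+\int_0^\infty e^{-x}\,|\av F(\psi_j)-F(\phi_z)|\,dx .
\end{equation}
We say that $\Psi$ \emph{relaxes} if, for one of the two decompositions and some $t_0$,
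\begin{equation}\label{relax}
\int_{t_0}^\infty\Big(|b|^2+\sum_{j=1}^N\int_0^\infty e^{-x}|\eta_j|^2dx\Big)dt<\infty .
\end{equation}

The plan is as follows. Relaxation implies \eqref{res}, and it holds by perturbation theory unless one edge keeps almost the mass $M_*$ forever (Section \ref{s:local}). In that case perturbation theory fails, because the bounds degenerate as $M\uparrow M_*$. We then classify limit solutions, following the general strategy of Martel and Merle \cite{MM}. Section \ref{s:rigid} treats compact solutions by interpolating between two virial functionals. Section \ref{s:conv} shows that limit solutions do not radiate, and concludes the proof. Absolute constants $A,\ve,\delta_0,c_0$ will be fixed in this order.

\section{Variational inequalities and the momentum identity}

\begin{lemma}\label{l:GN}
Let $f\in H^1(\RE^+)$, $m=\|f\|_2^2\le4M_*$ and $K=\|f'\|_2^2$. With an absolute constant $C$,
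\begin{align}
e(f)&\ge(1-m^2/M_*^2)K-C\sqrt K\,|f(0)|^2,\label{GN1}\\
e(f)&\ge-C\|f\|_\infty^2|f(0)|^2-C\|f\|_\infty^4(m-M_*)_+ .\label{GN2}
\end{align}
If $m\le M<M_*$, there are $\delta_M,C_M>0$ such that, for every bounded real Lipschitz function $\vartheta$ with $\vartheta(0)=0$,
\begin{equation}\label{GN3}
\int\vartheta^2\Big(|f'|^2-\frac13|f|^6\Big)\ge\delta_M\int\vartheta^2|f'|^2-C_M\int\vartheta'^2|f|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Extend $f\ne0$ by $f(0)e^{\sqrt Kx}$ for $x<0$. The mass becomes $m+\tau$ and the kinetic energy $K(1+\tau)$, where $\tau=|f(0)|^2/(2\sqrt K)\le\sqrt m$. So \eqref{GN} gives \eqref{GN1}. If $e(f)<0$, then $K\le m\|f\|_\infty^4/3$, and \eqref{GN2} follows.

For \eqref{GN3}, choose $k>1/\sqrt3$ with $kM<\pi/2$. Put $\rho=|f|^2$ and $\beta(x)=k\tan(2k\int_0^x\rho-kM)$, which is bounded. Since $\beta'=2(k^2+\beta^2)\rho$,
\[
0\le|f'+\beta\rho f|^2=|f'|^2-k^2\rho^3+\tfrac12(\beta\rho^2)' .
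\]
Multiply by $\vartheta^2$, integrate by parts, and use $|\vartheta\vartheta'\beta|\rho^2\le\sigma\vartheta^2\rho^3+C_\sigma\vartheta'^2\rho$ with $k^2-\sigma>1/3$.
\end{proof}

Let $p(v)=\im(\bar vv')$. Suppose that $iv_t+v''+f=0$ on $\RE^+$, and that $a$ is real, smooth and bounded with its derivatives. Integration by parts gives
\begin{equation}\label{vir}
\begin{aligned}
\frac{d}{dt}\int a\,p(v)={}&a(0)\big(|v'|^2+\re(i\bar vv_t)\big)(0)+a'(0)\re(\bar vv')(0)\\
&+\int\big(2a'|v'|^2+a''\re(\bar vv')\big)-\re\langle f,2av'+a'v\rangle .
\end{aligned}
\end{equation}
For $f=F(v)$ the second line equals $B_a(v)+a(0)|v(0)|^6/3$, where
\[
B_a(v)=\int\Big(2a'|v'|^2+a''\re(\bar vv')-\frac23a'|v|^6\Big).
\]
In every application the term $\re(i\bar vv_t)(0)$ is absent, or cancels between two functions with the same vertex value. The resulting identities are justified for finite energy solutions by mollifying in time. In particular, \eqref{vir} with $a=e^{-x}$, applied to differences of mollifications of $\psi_j-\psi_k$, shows that their Neumann traces converge in $L^2_{\rm loc}(dt)$. By \eqref{vertex}, each $\psi_j'(t,0)$ is then locally square integrable, and so is $b$.

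\section{Scattering on a single edge}

Long waves see the vertex as a Dirichlet wall. We therefore need a scattering theorem for odd solutions on the line, and their mass is twice the mass on an edge. Dodson's theorem \cite{D1} states that the $L^2$ solutions of $iv_t+v''+F(v)=0$ on $\RE$ with mass at most $m<M_*$ are global and satisfy $\|v\|_{L^6_{t,x}}\le C(m)$. It covers only half of the range we need.

\begin{theorem}\label{dir}
Let $m<M_*$. Every $L^2$ solution of $iv_t+v''+F(v)=0$ on $\RE^+$ with the Dirichlet condition and mass at most $m$ is global, and $\|v\|_{L^6(\RE\times\RE^+)}\le C(m)$.
\end{theorem}

The proof follows the scheme of \cite{D1,D2}. The long time estimate is derived from an interaction functional of the kind used in \cite{PV}. The use of symmetry in Step 1 is as in \cite{I}, where supercritical powers are treated.

\begin{proof}
\emph{Step 1: a minimal solution.} Extend solutions as odd functions, and suppose that the bound fails at a least half line mass $m_c<M_*$. We apply the concentration compactness argument of \cite{TVZ} to odd sequences. Along a subsequence, the frame of each profile is either orthogonal or equivalent to its mirror image. In the first case the two frames carry equal masses, so the profile has mass at most $m_c$ on the line and Dodson's theorem applies to it. In the second case the translation and Galilean parameters can be taken to be zero and the profile is odd. It is then controlled by the definition of $m_c$, unless it carries all the mass. With this change the argument yields a nonzero odd solution which does not scatter and is almost periodic modulo scaling alone.

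The usual normalization \cite[Section 5]{KV} preserves oddness. We obtain an odd solution $v$ on $[0,\infty)$, of half line mass $m_c$ and infinite $L^6$ norm, and a function $0<\lambda(t)\le1$, such that the functions $\lambda(t)^{-1/2}v(t,x/\lambda(t))$ form a precompact set in $L^2$. Divide $[0,\infty)$ into consecutive intervals $J_k$ with $\|v\|_{L^6(J_k\times\RE)}=1$. Then $\lambda\sim\lambda_k$ on $J_k$, $\lambda_{k+1}\sim\lambda_k$ and $|J_k|\sim\lambda_k^{-2}$.

\emph{Step 2: a recursion for high frequencies.} Let $S_\Lambda$ be a smooth even frequency cutoff, equal to $1$ for $|\xi|\le\Lambda$ and to $0$ for $|\xi|\ge2\Lambda$. Write $v_{\le\Lambda}=S_\Lambda v$, $v_{>\Lambda}=v-S_\Lambda v$, $\varrho=(1+x^2)^{-1}$ and $\varrho_\Lambda=\Lambda\varrho(\Lambda x)$. The quantity
\[
Z(\Lambda,I)=\|v_{>\Lambda}\|^2_{L^6(I\times\RE)}+\int_I\!\int|v_{>\Lambda}|^2\,\big(\varrho_\Lambda*|v_{\le\Lambda}|^4\big)
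\]
is subadditive in the interval $I$. Let $L=2000$. We claim that, if $Z_0:=Z(\Lambda/L,I)\le1$, then
\begin{equation}\label{rec}
Z(\Lambda,I)+\sup_I\|v_{>\Lambda}\|_2^2\lesssim\inf_I\|v_{>\Lambda}\|_2^2+\big(\Lambda^{-1}\|v_{\le\Lambda/20}\|^2_{L^\infty(I\times\RE)}+Z_0^4\big)Z_0 .
\end{equation}
By scaling take $\Lambda=20$. Put $\mu=1/100$, $S=S_1$, $w=Sv$, $l=v_{\le\mu}$ and $q=|v_{>\mu}|+\varrho*|v_{>\mu}|$. Then $|v-w|+|w-l|\lesssim q$, $|l|^4+|l'|^4\lesssim\varrho*|l|^4$, and
\begin{equation}\label{q}
\int_I\!\int\big(q^2\,(\varrho*|l|^4)+q^6\big)\lesssim Z_0 .
\end{equation}

First we bound the defect in the mass conservation law of $w$. Let $\beta$ be real and bounded, with Fourier support in $[-\mu,\mu]$. The function $d=S(\beta w)-\beta v$ has no frequencies in $[-\frac12,\frac12]$. Since $S(\beta l)=\beta l$, it satisfies $|d|\lesssim\|\beta\|_\infty q$. As $F(l)$ has frequencies at most $10\mu$,
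\begin{equation}\label{defect}
|\im\langle\beta w,SF(v)\rangle|=|\im\langle d,F(v)-F(l)\rangle|\lesssim\|\beta\|_\infty\int q^2(|l|^4+q^4).
\end{equation}

Choose a real $k\sim\varrho^{1/2}$ with Fourier support in $[-\mu/2,\mu/2]$, by convolving $\varrho^{1/2}$ with a nonnegative band limited Schwartz function. Put $W=k^2*|w|^2$, so that $|w|^2\lesssim W$. Let $iu_t+u''=f$, where $u$ has frequencies $\xi\ge20$, and consider
\[
\iint\Big(\int_{-\infty}^{x-y}k^2\Big)|u(x)|^2|w(y)|^2\,dx\,dy .
\]
Apart from the source terms, its time derivative is
\[
2\iint k^2(x-y)\big(p(u)(x)|w(y)|^2-|u(x)|^2p(w)(y)\big)\ge2(19-3)\int W|u|^2 .
\]
Here we used $k^2p(u)=p(ku)$, $k^2p(w)=p(kw)$ and Plancherel's theorem. The source term of $w$ is estimated by \eqref{defect} and \eqref{q}. After an approximation by functions $u$ of bounded frequency, we obtain
\[
\int_I\!\int W|u|^2\lesssim\sup_I\|u\|_2^2+\int_I\!\int|u||f|\lesssim\inf_I\|u\|_2^2+\int_I\!\int|u||f| .
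\]
Together with its dual, the Strichartz estimate and the Christ--Kiselev lemma \cite{CK}, this gives
\begin{equation}\label{bil}
\|u\|_{L^\infty L^2\cap L^6\cap L^2(Wdxdt)}\lesssim\inf_I\|u\|_2+\|f\|_{L^{6/5}+L^2(W^{-1}dxdt)} .
\end{equation}
The same holds for frequencies $\xi\le-20$.

Let $P_\pm$ be the parts of $1-S_{20}$ with $\pm\xi>0$. They are bounded on $L^{6/5}$. They are also bounded on $L^2(W^{-1}dx)$, because their kernels decay rapidly for $|x|\ge1$ and $W(x)\lesssim(1+|x-y|^2)W(y)$. Take $u=P_\pm v$, for which $f=-P_\pm(F(v)-F(w))$. We have $|F(v)-F(w)|\lesssim q|w|^4+q^5$, and
\[
\|q|w|^4\|^2_{L^2(W^{-1})}\lesssim\|w\|_{L^\infty}^2Z_0,\qquad\|q^5\|_{L^{6/5}}^2\lesssim Z_0^5 .
\]
Since $\varrho_{20}*|v_{\le20}|^4\lesssim W+\varrho*q^4$, \eqref{bil} proves \eqref{rec}.

\emph{Step 3: the long time estimate.} For an interval $I$ which is a finite union of the $J_k$, let $\lambda_I^2=\sum_{J_k\subset I}\lambda_k^2$. We claim that for every small $\sigma>0$ there is $c>0$ such that
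\begin{equation}\label{long}
\lambda_I\le c\Lambda\quad\Longrightarrow\quad Z(\Lambda,I)\le\sigma .
\end{equation}
By compactness, $\|v_{>\Lambda}(t)\|_2$ and $\Lambda^{-1}\|v_{\le\Lambda/20}(t)\|_\infty^2$ tend to zero as $\Lambda/\lambda(t)\to\infty$. By interpolation with $L^4L^\infty$, also $Z(\Lambda,J_k)\to0$ as $\Lambda/\lambda_k\to\infty$. Now argue by induction, passing from $\Lambda/L$ to $\Lambda$. For subintervals of a fixed $I$ the claim is empty when $\Lambda$ is small. If $\lambda_I\le c\Lambda$, split $I$ into at most $3L^2$ intervals $I'$, each of which is a single $J_k$ or has $\lambda_{I'}\le c\Lambda/L$. Then $Z(\Lambda/L,I)\le3L^2\sigma$, and \eqref{rec} gives $Z(\Lambda,I)\le o_{c\to0}(1)+C\sigma^5\le\sigma$.

Suppose that $\sum\lambda_k<\infty$. Then $\lambda(t)\to0$, and the infimum in \eqref{rec} vanishes for $I=[0,\infty)$. By \eqref{long}, the right side of \eqref{rec} is at most $L^{-6}Z(\Lambda/L,I)$ for large $\Lambda$. Iteration gives $\sup_t\|v_{>\Lambda}\|_2^2\lesssim\Lambda^{-6}$, so $v$ is bounded in $H^2$. Since $\lambda(t)\to0$, it follows that $\|v'(t)\|_2\to0$. Thus the energy is zero, and \eqref{GN1} forces $v=0$. Hence $\sum\lambda_k=\infty$.

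\emph{Step 4: the pressure on the wall.} Let $I=J_1\cup\dots\cup J_n$, $\Lambda=\sum_{k\le n}\lambda_k$ and $w=S_\Lambda v$, and let $n\to\infty$. Since $\lambda_I^2\lesssim\Lambda$, we have $Z(\mu\Lambda,I)\to0$.

Let $a_0$ be odd, with $a_0'$ the convolution of $\varrho$ with a fixed, sufficiently narrow, even and nonnegative band limited approximate identity. Then $a_0'/\varrho$ is uniformly close to $1$, and $a_0'''\le6.1\varrho^2$. For odd $f$, expanding $\int\varrho|f'-f/x|^2\ge0$ gives the Hardy inequality $2\int\varrho^2|f|^2\le\int\varrho|f'|^2$. Therefore
\[
\int\big(2a_0'|f'|^2-\tfrac12a_0'''|f|^2\big)\ge\tfrac13\int a_0'|f'|^2 .
\]
If $O=(0,x_1)$ or $O=(x_2,\infty)$, integration of $(\varrho^{1/2}|f|^2)'$ over $O$ and the Hardy inequality give
\begin{equation}\label{shell}
\int_O\varrho|f|^6\lesssim\Big(\int_O|f|^2\Big)^2\int\varrho|f'|^2 .
\end{equation}

Take $a(x)=a_0(c_1\Lambda x)$, with $c_1$ so small that $a$ has frequencies at most $\mu\Lambda$. Apply the line version of \eqref{vir} to $w$. The boundary terms in time are $O(\|w'\|_2)=o(\Lambda)$. The truncation error is $\re\langle S_\Lambda F(v)-F(w),\mathcal Dw\rangle$, with $\mathcal D=2a\partial_x+a'$.

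To estimate it, rescale to $\Lambda=1$ and use the notation of Step 2. Write
\[
SF(v)-F(w)=S(F(v)-F(l))-(F(w)-F(l)).
\]
The pairing with $\mathcal D(w-l)$ is then bounded by the integral in \eqref{q}. In the pairing with $\mathcal Dl$ the operator $S$ can be removed. Moreover
\[
F(v)-F(w)=dF(l)[v-w]+O(q^2|l|^3+q^5),
\]
and the first term is orthogonal to $\mathcal Dl$ by its frequency support. So \eqref{q} applies again. In the original scale, the total error is $O(\Lambda Z(\mu\Lambda,I))=o(\Lambda)$.

By compactness, $w$ has small mass outside a region $C^{-1}\le\lambda(t)|x|\le C$. There the sextic term is absorbed by \eqref{shell}. Inside that region $a'\lesssim\lambda(t)^2/\Lambda$, and the sextic term contributes $O(\lambda_I^2/\Lambda)=O(1)$. Thus
\[
\int_I\!\int a'|w'|^2=o\Big(\sum_{k\le n}\lambda_k\Big).
\]

Fix an integer $n_0$. There are blocks of $n_0$ consecutive intervals $J_k$ on which this integral is $o(\lambda_k)$. Rescale them to $\lambda_k=1$. By compactness and stability, a subsequence converges to an odd solution $V$ on a bounded interval, with $\|V\|_{L^6}^6=n_0$. The rescaled weights, normalized as $\chi=\frac12+a/(2a(\infty))$, converge to $1_{x>0}$, and $\iint\chi'|w'|^2\to0$. By the Cauchy--Schwarz and Hardy inequalities,
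\[
[\partial_x^2,\chi]w=\chi'w'+(\chi'w)'\longrightarrow0
\]
in distributions. Hence $1_{x>0}V$ solves the equation on the whole line. Its mass is $m_c<M_*$ and the sixth power of its $L^6$ norm is $n_0/2$. For large $n_0$ this contradicts Dodson's theorem.
\end{proof}

\section{Relaxation and scattering}\label{s:local}

The mean over the edges reduces $H_\al$ to the half line operator $H_R$ with the condition $f'(0)=-f(0)$. The complement consists of $N-1$ copies of the Dirichlet operator $H_D$. The operator $H_R$ has the single eigenfunction $e^{-x}$. Define
\[
X=L^\infty_tL^2\cap L^4_tL^\infty\cap L^2_tL^2(e^{-x}dx),\qquad Y=L^1_tL^2+L^2_tL^2(e^xdx).
\]
For $H=H_D$ or $H_R$, and $v$ in the continuous subspace,
\begin{equation}\label{lin}
\|v\|_X\lesssim\|v(t_0)\|_2+\|(i\partial_t-H)v\|_Y .
\end{equation}
Indeed, the Strichartz estimates are those for odd and even functions on the line with a $\delta$ potential \cite{MMS}. The resolvent kernels at energy $k^2$ are
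\[
G_D=\frac{i}{2k}\big(e^{ik|x-y|}-e^{ik(x+y)}\big),\qquad G_R=G_D-\frac{e^{ik(x+y)}}{1+ik}.
\]
After removal of the pole they are $O((1+x)(1+y))$, uniformly for $\im k\ge0$. This gives the weighted estimates by Kato's theory \cite{Kato}, and the mixed ones follow from \cite{CK}. We also have
\begin{equation}\label{lin1}
\Big\|\int e^{itH}P_cf\,dt\Big\|_{H^1}\lesssim\big\|e^{x/2}(|f|+|f'|)\big\|_{L^2_{t,x}} .
\end{equation}
To see this, pair $f$ with the generalized eigenfunction $\sin kx$ or $(k\cos kx-\sin kx)/\sqrt{1+k^2}$. The pairing is bounded by $C\min(k,k^{-1})\|e^{x/2}(|f|+|f'|)\|_2$, and one applies Plancherel's theorem in time.

Theorem \ref{dir} and \eqref{lin} give a stability statement, by the usual subdivision into intervals of small $L^4L^\infty$ norm. Let $v$ satisfy the Dirichlet condition, with $\|v(t_0)\|_2^2\le m<M_*$ and $\|iv_t+v''+F(v)\|_Y\le\sigma$. Let $\tilde v$ be the exact solution with the same data. If $\sigma\le\sigma(m)$, then
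\begin{equation}\label{stab}
\|\tilde v\|_X\le C(m)\|v(t_0)\|_2,\qquad\|v-\tilde v\|_X\le C(m)\sigma .
\end{equation}

\begin{proposition}\label{p:scat}
If $M<M_*$ and $\Psi$ relaxes, then \eqref{res} holds. Moreover, there are $v_j^+\in H^1_0(\RE^+)$ with $\eta_j(t)-e^{-itH_D}v_j^+\to0$ in $L^2$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $\Psi$. By \eqref{phi} and the $H^1$ bound,
\[
|\mathcal R_j|\lesssim e^{-x}|\eta_j|+|b|e^{-3x/4},\qquad|\mathcal R_j'|\lesssim e^{-x}(|\eta_j|+|\eta_j'|)+|b|e^{-3x/4}.
\]
Apply \eqref{vir} to $\eta_j$ with $a=1-e^{-x}$ and sum over $j$. The vertex terms add up to $-N|r(0)|^2$, which is absorbed by the trace inequality. With \eqref{relax} this gives $\int_{t_0}^\infty\!\int e^{-x}|\eta_j'|^2<\infty$.

Hence $v_j=(1-e^{-x})\eta_j$ solves the Dirichlet equation up to an error whose $Y$ norm on $[t_1,\infty)$ tends to zero as $t_1\to\infty$. Also $\|v_j\|_2^2\le M+2|\langle\phi_z,\eta_j\rangle|$, and the last term tends to zero along a sequence of times. By \eqref{stab}, $v_j\in X$, and so $v_j$ scatters in $L^2$. Its scattering state lies in $H^1_0$ by the $H^1$ bound.

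In \eqref{eta}, split the source into $F(v_j)\in L^1_tH^1_0$ and $\mathcal R_j+F(\eta_j)-F(v_j)$. Estimate \eqref{lin1} applies to the second part. Thus $e^{itH_\al}P_c\eta(t)$ converges in $\EE$ to some $\Psi_+$. The component of $\eta$ along the eigenfunction is square integrable and uniformly continuous in time, so it tends to zero. In particular $\eta(t)\rightharpoonup0$, and $\eta_j-v_j\to0$ in $L^2$. Conservation of mass now gives $M(\Phi_{z(t)})\to M-M(\Psi_+)$. By \eqref{masses}, $|z(t)|$ converges.
\end{proof}

\begin{proposition}\label{p:pert}
Let $\delta_0>0$ and $M<M_*$. If $\nu$ is small enough in terms of $\delta_0$, the following hold.

\textup{(i)} If $\max_j\|\psi_j(t_0)\|_2^2\le M_*-\delta_0$ at some time $t_0$, then $\Psi$ relaxes.

\textup{(ii)} If $\inf_z\|\Psi(t)-\Phi_z\|_2\to0$ as $t\to\infty$, then $\Psi(t)$ is of the form $\Phi_z$ for every $t$.
\end{proposition}

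\begin{proof}
Use the mean over all edges, so that $r'(0)+r(0)=0$. Put
\[
o_j=\psi_j-s,\qquad f_0=\av F(\psi_j)-F(\phi_z),\qquad f_j=F(\psi_j)-F(\phi_z)-F(o_j).
\]
Then $o_j(0)=0$, and
\[
(i\partial_t-H_D)o_j+F(o_j)=f_0-f_j,\qquad(i\partial_t-H_R)r=-f_0-i\,d\phi_z[b].
\]
On a time interval containing $t_0$, let $x_j=\|o_j\|_X$ and $x_0=\|r\|_X$. We have $\eta_j=o_j+r$ and
\[
|F(\phi_z+\eta)-F(\phi_z)-F(\eta)|\lesssim\nu(e^{-x}|\eta|+|\eta|^5).
\]
Together with \eqref{mod} and \eqref{lin}, this gives, with constants independent of $N$,
\begin{equation}\label{pert}
\begin{gathered}
\|f_0\|_Y\lesssim\av\big(\nu(x_j+x_0)+x_j^5+x_0^5\big),\qquad x_0\lesssim\|r(t_0)\|_2+\|f_0\|_Y,\\
\|f_j\|_Y\lesssim\nu(x_j+x_0+x_j^5)+x_0(x_j^4+x_0^4).
\end{gathered}
\end{equation}

In case (i), $\|o_j(t_0)\|_2^2\le M_*-\delta_0/2$ and $\av\|o_j(t_0)\|_2^2\le\nu^2$. Let $\tilde o_j$ be the exact Dirichlet solutions with the same data, and set $\sigma=x_0+\max_j\|o_j-\tilde o_j\|_X$. As long as $\sigma$ is small, \eqref{stab} gives $x_j\lesssim1$ and $\av x_j^5\lesssim\nu^2+\sigma^5$. Then \eqref{pert} bounds $\|f_0\|_Y$, $x_0$ and $\|f_j\|_Y$ by $C(\nu+\sigma^5)$. By \eqref{stab} again, $\sigma\le C(\nu+\sigma^5)$, where $C$ depends only on $\delta_0$. Continuity in the endpoint of the interval gives $\sigma\lesssim\nu$ on $[t_0,\infty)$. Hence $\eta_j\in X$, and \eqref{relax} follows from \eqref{mod} and the $L^\infty$ bound on $\Psi$.

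In case (ii), $\sigma_0=\|r(t_0)\|_2+\max_j\|o_j(t_0)\|_2$ tends to zero as $t_0\to\infty$. By \eqref{lin} and \eqref{pert}, $\bar x=x_0+\max_jx_j$ satisfies $\bar x\lesssim\sigma_0+\nu\bar x+\bar x^5$ on every interval containing $t_0$. So $\bar x\lesssim\sigma_0$ on all of $\RE$, and therefore $\bar x=0$.
\end{proof}

\section{Rigidity near the vertex}\label{s:rigid}

In this section $N$ is large, $M<M_*$, and $\av$ is the mean over $j=2,\dots,N$. Thus $|z|\lesssim N^{-1/2}$. The first edge acts on the others through $h=\psi_1'(0)+g$. By \eqref{vertex},
\begin{equation}\label{bc}
\eta_1'(0)=h-r(0),\qquad r'(0)=-r(0)-\frac{h}{N-1}.
\end{equation}
The same relations hold with $\psi_1,s$ in place of $\eta_1,r$. For $A\ge4$ put
\[
\zeta=e^{-x/2A},\qquad[f]^2=\|(\zeta f)'\|_2^2+|f(0)|^2,\qquad\ell^2=\av[\eta_j]^2\ge[r]^2 .
\]
Since $|\zeta f|^2\le(1+x)[f]^2$,
\begin{equation}\label{norm}
\|\zeta^2f'\|_2+A^{-1}\|\zeta^2f\|_2\le C[f],
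\end{equation}
with $C$ independent of $A$.

We first treat the edges $j\ge2$. We combine a virial for $\eta_j$ with a virial for a Darboux transform of $r$, as in \cite{KMM,CM}. Let
\[
a_1=A(1-\zeta^2),\qquad Tf(x)=\int_0^\infty e^{-y}f(x+y)\,dy,\qquad\LL=\av\int a_1p(\eta_j)+4\int\zeta^4p(Tr).
\]

\begin{lemma}\label{l:light}
There are absolute constants $A$ and $\ve>0$ such that, for large $N$ and at almost all times when $\|\psi_j\|_\infty\le\ve$ for every $j\ge2$,
\[
\dot\LL\ge\ell^2-C|h|^2/N^2,\qquad|b|\lesssim|h|/N+\ell .
\]
Moreover, $B_{a_1}(f)\ge[f]^2-2|f(0)|^2$ whenever $\|f\|_\infty\le2\ve$.
\end{lemma}

\begin{proof}
Let $w=\zeta f$. The quadratic part of $B_{a_1}(f)$ equals $2\|w'\|_2^2-|f(0)|^2/(2A)$. Integration by parts gives
\[
\int\zeta^2|f|^6=\int e^{2x/A}|w|^6\le3A\,\|\zeta|f|^5\|_2\|w'\|_2 ,
\]
so this integral is at most $9A^2\|f\|_\infty^4\|w'\|_2^2$. This proves the last assertion when $A^2\ve^4$ is small.

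Take $N$ so large that $|z|\le\ve$. For $j\ge2$ we then have $|F(\psi_j)-F(\phi_z)|\lesssim\ve^4|\eta_j|$ and $|\mathcal R_j|\lesssim\ve^4e^{-x}|\eta_j|+|b|e^{-3x/4}$. By \eqref{mod} and \eqref{bc}, $|b|\le C|h|/N+C_A\ve^4\ell$. From \eqref{vir}, \eqref{bc} and \eqref{norm},
\[
\frac d{dt}\av\int a_1p(\eta_j)\ge2\ell^2-4|r(0)|^2-C|h|^2/N^2-C_A(\ve^4\ell+|b|)\ell .
\]
The operator $T$ commutes with $\partial_x$, and $\|\zeta^2Tf\|_2\le2\|\zeta^2f\|_2$. By the orthogonality condition, $Tr(0)=0$ and $(Tr)'(0)=-r(0)$. So \eqref{vir} and \eqref{norm} give
\[
\frac d{dt}\int\zeta^4p(Tr)\ge|r(0)|^2-\frac CA\ell^2-C_A(\ve^4\ell+|b|)\ell .
\]
Add four times this inequality to the previous one, and choose first $A$ large and then $\ve$ small.
\end{proof}

The constants $A$ and $\ve$ are now fixed. For the first edge we use two functionals,
\[
G_a^1=\int a\,p(\eta_1)-\int e^{-x}p(r),\qquad G^0_a=\int a\,p(\psi_1)-\int e^{-x}p(s),
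\]
where $a$ is bounded, $a(0)=a'(0)=1$ and $0\le a'\le1$. In each of them the terms of \eqref{vir} containing $v_t(0)$ cancel. By \eqref{bc}, the remaining vertex terms are at least $|h|^2/2-C|r(0)|^2$ for $G^1_a$, and at least $|h|^2/2-C|g|^2$ for $G^0_a$. Under the hypothesis of Lemma \ref{l:light} we therefore have
\begin{equation}\label{G0}
\dot G^0_a\ge\tfrac13|h|^2+B_a(\psi_1)-C(|z|^2+\ell^2).
\end{equation}
If also $\|\psi_1\|_\infty\le\ve$, then $|\mathcal R_1|\lesssim|z|e^{-x}|\eta_1|+|b|e^{-3x/4}$. Since $a\le1+x$,
\begin{equation}\label{G1}
\dot G^1_a\ge\tfrac13|h|^2+B_a(\eta_1)-C\big(|z|[\eta_1]+|h|/N+\ell\big)[\eta_1]-C\ell^2 .
\end{equation}
The constants in \eqref{G0} and \eqref{G1} do not depend on $a$ or $N$.

\begin{proposition}\label{p:small}
If $|\psi_j(t,x)|\le\ve$ for all $j$, all large $t$ and all $x\le\sqrt t$, then $\Psi$ relaxes.
\end{proposition}

\begin{proof}
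Take $a=1+a_1$. Every term in which the bound by $\ve$ was used carries an exponentially decreasing weight. Since $\Psi$ is bounded in $H^1$, the region $x>\sqrt t$ contributes $O(e^{-c\sqrt t})$. Lemma \ref{l:light} and \eqref{G1} give, with a large absolute constant $C_1$ and for large $N$,
\[
\frac d{dt}(C_1\LL+G^1_a)\ge c\big(|h|^2+\ell^2+[\eta_1]^2\big)-O(e^{-c\sqrt t}).
\]
The functional is bounded, so \eqref{relax} follows from \eqref{norm} and \eqref{mod}.
\end{proof}

The next statement is where the sharp threshold is reached. The coercivity of the energy on the first edge degenerates as its mass approaches $M_*$. What is left is proportional to the mass on the other edges,
\begin{equation}\label{D}
D=\sum_{j\ge2}\|\psi_j\|_2^2\ge(N-1)\|s\|_2^2\gtrsim N|z|^2 ,
\end{equation}
and this exceeds the error $|z|^2$ in \eqref{G0} by the factor $N$.

\begin{proposition}\label{p:compact}
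There is an absolute constant $\delta_0\in(0,M_*/2)$ such that the following holds for large $N$. If the orbit of $\Psi$ is precompact in $\EE$ and $D(t)\le\delta_0$ for all $t$, then its closure contains some $\Phi_z$.
\end{proposition}

\begin{proof}
\emph{A priori bounds.} Apply \eqref{vir} to each $\psi_j$ with $a=R\tanh(x/R)$, and sum. By compactness, the derivative of this bounded quantity is $2E+N|g|^2+o(1)$ as $R\to\infty$, uniformly in time. Hence $E\le0$. By \eqref{GN1}, a state with $D=0$, $E\le0$ and $M<M_*$ is zero. So we may assume $D(t)>0$ for all $t$.

Let $K_1=\|\psi_1'\|_2^2$ and $K'=\sum_{j\ge2}\|\psi_j'\|_2^2$. We have $\|\psi_j\|_\infty^2\le2\|\psi_j\|_2\|\psi_j'\|_2$. For small $\delta_0$ this gives $e(\psi_j)\ge\|\psi_j'\|_2^2/2$ for $j\ge2$, and also $(N-1)|g|^2\le2\sqrt{DK'}$. From $E\le0$ and \eqref{GN1},
\[
\frac{DK_1}{M_*}+\frac{K'}2\le(N+C\sqrt{K_1})|g|^2\le\frac{K'}4+CD+\frac{CDK_1}{N^2}.
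\]
Thus $K_1\le C$ and $K'\le C\delta_0$. We fix $\delta_0$ so small that $\|\psi_j\|_\infty\le\ve$ for $j\ge2$. Then Lemma \ref{l:light} and \eqref{G0} apply at all times.

Since $\|\psi_1\|_\infty^3\le3\|\psi_1\|_4^2K_1^{1/2}$, there is an absolute $y_0>0$ such that $\|\psi_1\|_4^4\le2y_0$ implies $\|\psi_1\|_\infty\le\ve$. Choose a smooth function $0\le\Theta\le1$, equal to $1$ on $[0,y_0]$ and to $0$ on $[2y_0,\infty)$, with $|\Theta'|^2\lesssim\Theta(1-\Theta)$. The squared cosine of a smooth step will do. Put $\theta=\Theta(\|\psi_1\|_4^4)$ and $a=1+R\tanh(x/R)$. Below, $o(1)$ refers to $R\to\infty$ and is uniform in time. In particular $B_a=2e+o(1)$ on $\psi_1$ and on $\eta_1$.

\emph{Times with $\theta<1$.} Here $y_0\le\|\psi_1\|_4^4\lesssim K_1^{1/2}$, so \eqref{GN1} gives $e(\psi_1)\ge cD-C|g|^2$. By \eqref{G0} and \eqref{D}, for large $N$,
\begin{equation}\label{reg0}
\dot G_a^0\ge\tfrac14|h|^2+cD-C\ell^2-o(1).
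\end{equation}

\emph{Times with $\theta>0$.} Here $\|\eta_1\|_\infty\le2\ve$. By \eqref{D},
\[
\|\eta_1\|_2^2\le M_*-D+C|z|[\eta_1]\le M_*+C[\eta_1]^2/N .
\]
Applying \eqref{GN2} on $(y,\infty)$, we find
\[
\int_0^y|\eta_1'|^2\le e(\eta_1)+C\ve^2|\eta_1(y)|^2+C\ve^4\int_0^y|\eta_1|^2+C[\eta_1]^2/N .
\]
Integrate against the probability measure $A^{-1}\zeta(y)^2dy$, and use the Hardy inequality
\[
\int\zeta^2|f|^2\le2A|f(0)|^2+4A^2\int\zeta^2|f'|^2 .
\]
We may assume that $\ve$ was chosen with $A\ve$ small. The result is $e(\eta_1)\ge c[\eta_1]^2-C|r(0)|^2$. Then \eqref{G1} gives
\begin{equation}\label{reg1}
\dot G^1_a\ge\tfrac14|h|^2+c[\eta_1]^2-C\ell^2-o(1).
\end{equation}

\emph{Interpolation.} Since $p(\phi_z)=0$, the difference $G^1_a-G^0_a$ contains only cross terms with $\phi_z$. Hence $|G^1_a-G_a^0|\lesssim|z|([\eta_1]+\ell)$, uniformly in $R$. Moreover
\[
\Big|\frac d{dt}\|\psi_1\|_4^4\Big|=4\Big||g|^2\im(\bar gh)+\int(|\psi_1|^2)'p(\psi_1)\Big|\lesssim1+|h| .
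\]
Therefore
\[
|\dot\theta\,(G^1_a-G^0_a)|\lesssim\sqrt{\theta(1-\theta)}\,(1+|h|)\,|z|\,([\eta_1]+\ell).
\]
By \eqref{D}, the right side is at most $CN^{-1/2}(\mathcal Q+|h|^2)$, where
\[
\mathcal Q=\ell^2+\theta[\eta_1]^2+(1-\theta)D .
\]
Combining \eqref{reg0}, \eqref{reg1} and Lemma \ref{l:light}, we obtain for a large absolute $C_1$ and large $N$
\[
\frac d{dt}\big(C_1\LL+\theta G^1_a+(1-\theta)G^0_a\big)\ge c\,\mathcal Q-o(1).
\]
For each $R$ the functional is bounded, so $\inf_t\mathcal Q=0$. As $\mathcal Q$ is continuous on the closure of the orbit, it vanishes at some point of that closure. If $\theta=0$ there, then $D=0$, so the state is zero and $\theta=1$, which is absurd. Hence $\theta>0$, and all the $\eta_j$ vanish.
\end{proof}

\section{Convergence to the ground state}\label{s:conv}

Fix a solution $\Psi$ with $M<M_*$. Let $\Omega$ be the set of weak limits in $\EE$ of sequences $\Psi(t_n)$ with $t_n\to\infty$. Suppose that $\Psi(t_n)\rightharpoonup U(0)$, and let $U$ be the solution with this initial value. Then $\Psi(t_n+\tau_n)\rightharpoonup U(\tau)$ whenever $\tau_n\to\tau$, and the convergence is locally uniform in $x$. This follows from local compactness and the uniqueness of solutions bounded in $H^1$. Thus $\Omega$ is nonempty, weakly compact and invariant.

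\begin{proposition}\label{p:norad}
\textup{(i)} If $t_n\to\infty$, $x_n\to\infty$ and $x_n\le\sqrt{t_n}$, then $\psi_j(t_n,x_n)\to0$.

\textup{(ii)} If $\nu$ is small and a solution $U$ with $U(0)\in\Omega$ relaxes, then $U(0)=\Phi_z$ for some $z$.
\end{proposition}

\begin{proof}
Constants may depend on $M$. Let $\chi$ increase from $0$ to $1$ on $[0,1]$ and be constant elsewhere, with $\sqrt{\chi'}$ smooth and $\chi'(\frac12)>0$. For $y\ge0$ and $R>0$, consider the bounded quantity
\[
P(t,y,R)=\sum_j\int\chi\Big(\frac{x-y}R\Big)p(\psi_j)\,dx .
\]
By \eqref{vir}, \eqref{GN3} and the Cauchy--Schwarz inequality, along any path $(y(t),R(t))$ with $y\ge0$,
\begin{equation}\label{mono}
\frac{dP}{dt}\ge\frac{\delta_M}R\sum_j\int\chi'\Big(\frac{x-y}R\Big)|\psi_j'|^2-C\Big(\frac1{R^3}+\frac{\dot y^2+\dot R^2}R\Big).
\end{equation}
For $y=0$ and $R=\sqrt t$ the error is integrable, so $P(t,0,\sqrt t)$ has a limit $P_\infty$.

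Now let $t\ge4R^2$ and $0\le y\le\sqrt t$. Join $(t,y,R)$ to $(2t,0,\sqrt{2t})$ and to $(t/2,0,\sqrt{t/2})$, by paths on which $y$ and $R^2$ are affine in time. On both paths the error in \eqref{mono} has integral $O(1/R)$. The first path bounds $P(t,y,R)$ from above, and the second from below. Hence, for each fixed $R$,
\begin{equation}\label{flat}
\limsup_{t\to\infty}\ \sup_{0\le y\le\sqrt t}|P(t,y,R)-P_\infty|\le C/R .
\end{equation}

(i) Along a subsequence, $\psi_j(t_n+t,x_n+x)$ converges locally uniformly to an $H^1$ solution $V$ on the line, of mass at most $M$. Integrate \eqref{mono} over $[t_n,t_n+R^2]$, with $R$ and $y=x_n-R/2$ constant. By \eqref{flat},
\[
\int_0^{R^2}\!\!\int\chi'\Big(\frac xR+\frac12\Big)|V'|^2\le C .
\]
Letting $R\to\infty$ gives $\int_0^\infty\|V'\|_2^2\,dt<\infty$. But $\|V'\|_2^2$ is at least the conserved energy of $V$, which is positive by \eqref{GN} unless $V=0$.

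(ii) The weight $\chi(x/R)-\chi(x/R')$ has compact support, so the corresponding difference of momenta passes to the weak limit. Use \eqref{flat} and let $R'\to\infty$. This gives
\[
\Big|\sum_j\int\chi(x/R)\,p(U_j(t))\Big|\le C/R\qquad\text{for all $t$ and $R$.}
\]
Apply Proposition \ref{p:scat} to $U$ and let $t\to\infty$. The ground state carries no momentum, and the radiation tends weakly to zero. Errors which are bounded in $H^1$ and tend to zero in $L^2$ do not contribute. By the asymptotics of the free evolution, the left side therefore tends to $\sum_j\langle v_j^+,H_D^{1/2}v_j^+\rangle$. Since $R$ is arbitrary, all the $v_j^+$ vanish. Proposition \ref{p:pert}(ii) concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta_0$ from Proposition \ref{p:compact}, and then $c_0$ small. By Proposition \ref{p:scat} it suffices to show that $\Psi$ relaxes. By Proposition \ref{p:pert}(i), we may assume that at every time some edge has mass larger than $M_*-\delta_0$. By continuity it is always the same edge, say the first. Then $D\le\delta_0$ along the orbit and on $\Omega$. Also $N\ge M_*/(2c_0)$, so the results of Section \ref{s:rigid} apply, and every $\Phi_z$ of mass at most $M$ has $\|\Phi_z\|_\infty<\ve/2$.

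We first show that $\Omega$ contains some $\Phi_z$. The elements of least mass in $\Omega$ form a nonempty, invariant, weakly compact set. On it weak convergence implies convergence in $L^2$ and $L^6$, so the energy is lower semicontinuous. Its elements of least energy thus form a nonempty invariant set which is compact in $\EE$. By Proposition \ref{p:compact}, this set contains some $\Phi_z$.

Now consider the continuous function
\[
\mathfrak m(t)=\max_j\max_{x\le\sqrt t}|\psi_j(t,x)| .
\]
By Proposition \ref{p:norad}(i), if $t_n\to\infty$ and $\Psi(t_n)\rightharpoonup U(0)$, then
\begin{equation}\label{sup}
\mathfrak m(t_n+t)\to\|U(t)\|_\infty\qquad\text{locally uniformly in $t$.}
\end{equation}
Suppose that $\mathfrak m(t)\ge\ve$ for arbitrarily large $t$. Choose $\tau_n\to\infty$ with $\Psi(\tau_n)\rightharpoonup\Phi_z$, and let $t_n$ be the last time before $\tau_n$ at which $\mathfrak m=\ve$. Then $t_n\to\infty$. Also $\tau_n-t_n\to\infty$, by \eqref{sup} applied at $\tau_n$. Along a subsequence $\Psi(t_n)\rightharpoonup U(0)$, and \eqref{sup} gives
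\[
\|U(0)\|_\infty=\ve,\qquad\|U(t)\|_\infty\le\ve\quad\text{for }t\ge0 .
\]
By Proposition \ref{p:small}, $U$ relaxes. By Proposition \ref{p:norad}(ii), $U(0)$ is a ground state or zero, so $\|U(0)\|_\infty<\ve/2$. This is a contradiction.

Hence $\mathfrak m(t)<\ve$ for all large $t$, and $\Psi$ relaxes by Proposition \ref{p:small}.
\end{proof}

\section{Conclusions}

On a star graph with sufficiently many edges and an attractive vertex, the long time behaviour of the critical NLS below the mass $M_*$ is now determined. The junction retains one symmetric ground state, possibly zero, and everything else is emitted as linear radiation. The mass $M_*$ is at once the threshold for global existence and the infimum of the masses of the first excited states, and the description fails immediately above it.

Two limitations should be stated. First, we have not computed $N_0$; our proof makes it depend on the constant in Theorem \ref{dir}, which is obtained by compactness. For $N<N_0$ the range $c_0N\le M<M_*$ remains open. There the ground states are no longer small on each edge, so a different rigidity argument is needed, whereas Theorem \ref{dir} and the estimate \eqref{flat} hold for every $N$. Second, the argument is specific to the critical power. For subcritical powers, solitons of arbitrarily small mass can travel along the edges, and they would have to appear in the decomposition.

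\end{document}
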